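\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title[Brunn-Minkowski inequalities in hyperbolic space]{Brunn-Minkowski inequalities for quermassintegrals in hyperbolic space and the horospherical Christoffel-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brunn-Minkowski inequality with the optimal exponent for every modified quermassintegral of smooth uniformly $h$-convex domains in $\Hn$, under the hyperbolic $p$-sum of Li and Xu. For $p\geq 1$ the exponent is the Euclidean one, $1/(n+1-k)$. No symmetry is assumed. In particular, the horospherical $p$-Brunn-Minkowski conjecture holds for all $n$, $k$ and $p$ when the two domains have the same $k$-th modified quermassintegral. We also obtain Brunn-Minkowski inequalities for the surface area and the classical quermassintegrals.

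As applications, we prove uniqueness for the normalized horospherical $p$-Christoffel-Minkowski problem for all $p\geq\frac12$. For $1\leq k<\frac n2$ and $\frac{1-k}{2}\leq p<n-2k$, we show that under the known convexity condition on the data the non-normalized problem has exactly one solution, without any evenness assumption.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, uniqueness in the Minkowski and Christoffel-Minkowski problems comes from the Brunn-Minkowski inequality for quermassintegrals: the $(n+1-k)$-th root of the $k$-th quermassintegral is concave under Minkowski addition in $\mathbb{R}^{n+1}$ (see \cite{Sch}). Building on Andrews-Chen-Wei \cite{ACW}, Li-Xu \cite{LX} introduced an addition and area measures for $h$-convex domains in hyperbolic space. Several existence theorems for even data have been proved since then. As Chen \cite{Chen} pointed out, what is missing for uniqueness is a Brunn-Minkowski inequality. The purpose of this paper is to prove such an inequality for all quermassintegrals. We first recall the setting from \cite{ACW,LX}.

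Let $\Hn=\{X\in\mathbb{R}^{n+1,1}:\langle X,X\rangle=-1,\ X^0>0\}$, with origin $(0,1)$. For $X\in\Hn$ and $x\in\Sn$ put
\[
b_X(x)=\log\big(-\langle X,(x,1)\rangle\big).
\]
For fixed $x$ this is a Busemann function of $X$. It is convex along geodesics, and its sublevel sets are horo-balls. We denote by $\cK$ the class of smooth compact domains which are uniformly $h$-convex, that is, whose principal curvatures $\kappa_i$ are all greater than $1$. The horospherical support function of $K\in\cK$ is $u_K=\max_{X\in K}b_X$, and we write $\varphi_K=e^{u_K}$. Let $\sigma$ be the round metric of $\Sn$ and $D$ its connection. A smooth positive function $\varphi$ equals $\varphi_K$ for some $K\in\cK$ if and only if
\[
A[\varphi]=D^2\varphi-\frac{|D\varphi|^2}{2\varphi}I+\frac12\Big(\varphi-\frac1\varphi\Big)I>0 .
\]
In this case $\partial K$ is parametrized by
\begin{equation}\label{X}
\overline X(x)=\frac{\varphi}{2}(-x,1)+\frac{|D\varphi|^2+1}{2\varphi}(x,1)-(D\varphi,0),
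\end{equation}
its area element is $d\mu=\det A[\varphi]\,d\sigma$, and the eigenvalues of $\varphi A[\varphi]$ are $(\kappa_i-1)^{-1}$. We do not require $K$ to contain the origin.

\begin{definition}[Li-Xu \cite{LX}]
Let $\frac12\leq p\leq2$, $a,b\geq0$ and $a+b\geq1$. The hyperbolic $p$-sum $a\cdot K+_pb\cdot L$ of $K,L\in\cK$ is the domain $\Omega\in\cK$ with $\varphi_\Omega^p=a\varphi_K^p+b\varphi_L^p$.
\end{definition}

Let $E_k$ be the $k$-th elementary symmetric function, normalized by $E_k(1,\dots,1)=1$. The quermassintegrals $W_k$, $0\leq k\leq n$, are normalized so that $W_0$ is the volume, $nW_1$ is the surface area, and the first formula in \eqref{var} holds. The modified quermassintegrals of \cite{ACW} are $\tW_k=\sum_{i=0}^k(-1)^{k-i}\binom ki W_i$. For a family in $\cK$ the normal velocity is $\psi=\partial_tu$, and
\begin{equation}\label{var}
\frac{d}{dt}W_k=\int_{\partial K}\psi E_k(\kappa)\,d\mu,\qquad
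\frac{d}{dt}\tW_k=\int_{\Sn}\psi\,\varphi^{-k}E_{n-k}(A[\varphi])\,d\sigma .
\end{equation}
On a ball of radius $r$ the value of $\tW_k$ is
\[
I_k(r)=|\Sn|\int_0^re^{-ks}\sinh^{n-k}s\,ds .
\]
Put $r_k(K)=I_k^{-1}(\tW_k(K))$. Li-Xu conjectured that
\begin{equation}\label{conj}
e^{p\,r_k(a\cdot K+_pb\cdot L)}\geq a\,e^{p\,r_k(K)}+b\,e^{p\,r_k(L)},\qquad 0\leq k\leq n,
\end{equation}
and verified special cases, among them the case of two balls. They also observed that the case $K=L$ comes from the Alexandrov-Fenchel type inequalities of \cite{ACW}. Brunn-Minkowski inequalities of a different kind are known in hyperbolic space. Assouline-Klartag \cite{AK} proved one for the area in $\mathbb{H}^2$ under a horocyclic addition, and inequalities for weighted functionals were obtained in \cite{LX,BH} by projecting to Euclidean space.

The $k$-th horospherical $p$-surface area measure of $K\in\cK$ is
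\[
dS_{p,k}(K,\cdot)=\varphi_K^{-p-k}E_{n-k}(A[\varphi_K])\,d\sigma .
\]

\begin{problem}[Li-Xu \cite{LX}]
Given $0\leq k\leq n-1$, $p\in\mathbb{R}$ and a smooth positive function $f$ on $\Sn$, find a smooth positive $\varphi$ with $A[\varphi]>0$ and
\begin{equation}\label{CM}
\varphi^{-p-k}E_{n-k}(A[\varphi])=f .
\end{equation}
\end{problem}

This is the horospherical $p$-Minkowski problem for $k=0$, and the horospherical $p$-Christoffel-Minkowski problem for $k\geq1$. For even $f$, subject to a convexity condition when $k\geq1$, Li-Xu solved the normalized problem, in which $f$ is replaced by an unspecified constant multiple. Chen \cite{Chen} removed the constant for $k=0$ and $-n\leq p<n$ by degree theory. For $k\geq1$ it was removed by Hu-Li-Xu and Luo-Wei, whose results include the following.

\begin{theorem}[Hu-Li-Xu \cite{HLX}, Luo-Wei \cite{LW}]\label{known}
Let $1\leq k\leq n-1$ and $-k\leq p<n-2k$. If $f$ is smooth, positive and even, and $h=f^{-1/(n+p)}$ satisfies
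\begin{equation}\label{cond}
D^2h-\frac{|Dh|^2}{2h}I+\frac h2 I\geq0,
\end{equation}
then \eqref{CM} has an even, uniformly $h$-convex solution.
\end{theorem}

Our main result is the following inequality.

\begin{theorem}\label{Main}
Let $0\leq k\leq n$, $\frac12\leq p\leq2$ and
\[
\frac1\gamma=\max\Big\{n+1-k,\ \frac{n-2k}{p}\Big\}.
\]
Then for all $K,L\in\cK$ and $0<t<1$,
\begin{equation}\label{BM}
\tW_k\big((1-t)\cdot K+_pt\cdot L\big)^\gamma\geq(1-t)\,\tW_k(K)^\gamma+t\,\tW_k(L)^\gamma,
\end{equation}
with equality if and only if $K=L$. The exponent $\gamma$ cannot be increased.
\end{theorem}

For $p\geq1$ we have $\gamma=1/(n+1-k)$, so \eqref{BM} has exactly the Euclidean form.

\begin{remark}
If $\tW_k(K)=\tW_k(L)$, then \eqref{BM} is \eqref{conj} with $a+b=1$. Together with the case $K=L$ mentioned above, this proves \eqref{conj} for all $a,b,k,p$ whenever $r_k(K)=r_k(L)$. In Euclidean space the general case would follow by scaling, but scaling is not available here. For unequal radii \eqref{BM} is weaker than \eqref{conj}, and we do not prove \eqref{conj} in that case. The applications below do not need it.
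\end{remark}

There is also an inequality for the classical quermassintegrals.

\begin{theorem}\label{Classical}
Let $n\geq2$, $\frac12\leq p\leq2$, $0<t<1$, and let $K,L\in\cK$ be different. Then $\Omega=(1-t)\cdot K+_pt\cdot L$ satisfies
\[
W_k(\Omega)>\min\{W_k(K),W_k(L)\},\qquad 1\leq k\leq n .
\]
Moreover, with the optimal exponent $\gamma=\min\{p,1\}/n$,
\[
|\partial\Omega|^{\gamma}>(1-t)|\partial K|^{\gamma}+t|\partial L|^{\gamma}.
\]
\end{theorem}

Next we state a Minkowski inequality and the resulting uniqueness theorem. For $p=0$, the expression $(\varphi_L^p-\varphi_K^p)/p$ means $u_L-u_K$.

\begin{theorem}\label{Mink}
Let $0\leq k\leq n-1$ and $p\geq p_*:=\max\big\{0,\frac{n-2k}{2(n-k)}\big\}$. For all $K,L\in\cK$,
\begin{equation}\label{MI}
\int_{\Sn}\frac{\varphi_L^p-\varphi_K^p}{p}\,dS_{p,k}(K,\cdot)\geq\tW_k(K)\log\frac{\tW_k(L)}{\tW_k(K)},
\end{equation}
with equality if and only if $K=L$. Consequently, if $S_{p,k}(K,\cdot)$ and $S_{p,k}(L,\cdot)$ are proportional and $\tW_k(K)=\tW_k(L)$, then $K=L$.
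\end{theorem}

Note that $p_*\leq\frac12$, and that $p_*=0$ for $k\geq n/2$. For $p\geq p_*$ and arbitrary $f$, the normalized problem thus has at most one solution with a given value of $\tW_k$. Hence every solution of \eqref{CM} has all the orthogonal symmetries of $f$. Some normalization is necessary in general, since for $p>n-2k$ two concentric balls can have the same measure $S_{p,k}$. In the following range we need neither normalization nor evenness.

\begin{theorem}\label{Exist}
Let $1\leq k<\frac n2$ and $\frac{1-k}2\leq p<n-2k$. For every smooth positive $f$ satisfying \eqref{cond}, the equation \eqref{CM} has exactly one smooth uniformly $h$-convex solution.
\end{theorem}

The case $p=0$ is a hyperbolic counterpart of the theorem of Guan-Ma \cite{GM}.

Let us explain the proof of Theorem \ref{Main}. In Euclidean space, Euler's identity transfers concavity from the partial derivatives of a homogeneous functional to the functional itself; see Cordero-Erausquin-Klartag-M\'erigot-Santambrogio \cite{CKMS} and Shenfeld-van Handel \cite{SvH}. The functional $\tW_k$ is not homogeneous, and we replace Euler's identity by a monotonicity argument. As in the classical method of Hilbert and Alexandrov, we deform a ball into $K$ and follow the spectrum of the second variation. We choose an \emph{increasing} deformation, starting from a small ball inside $K$. In a suitable variable, the density of the first variation has a pointwise concavity property, which allows an eigenvalue to cross zero only downwards as the domain grows. Since the second variation is negative at the start, it stays negative. The same estimate shows that the linearization of \eqref{CM} is invertible in the range of Theorem \ref{Exist}, so the continuity method can replace degree theory.

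In Sect. 2 we establish the second variation estimates, and in Sect. 3 we deduce Theorems \ref{Main}, \ref{Classical} and \ref{Mink}. Sect. 4 contains the a priori estimates for \eqref{CM}. Theorem \ref{Exist} is proved in Sect. 5.

\section{The second variation estimates}

From now on we write
\[
m=n-k,\qquad c=n-2k=2m-n .
\]
Let $\Gamma_j=\{E_1>0,\dots,E_j>0\}$ be the G{\aa}rding cone of symmetric matrices. It is an open convex cone on which $E_j^{1/j}$ is concave. For $M\in\Gamma_j$ the derivative $E_j'(M)$ is positive definite, and $E_j'(M)\cdot N\geq0$ for all $N\in\overline\Gamma_j$ (see \cite{Gar}).

For any $u\in C^\infty(\Sn)$ let $g=e^{-2u}\sigma$, with connection $\nabla$ and volume element $dv$, and put
\begin{align*}
P[u]&=D^2u+du\otimes du-\tfrac12|Du|^2\sigma+\tfrac12\sigma,\\
U[u]&=P[u]-\tfrac12g=e^{-u}A[e^u].
\end{align*}
We regard $U$ as a matrix by means of $\sigma$, and let $R=e^{2u}U$ be the matrix of the same tensor with respect to $g$. Its eigenvalues are denoted by $r_i$. The tensor $P[u]$ is the Schouten tensor of $g$, as used in \cite{EGM,ACW}. The following standard facts follow from the formulas for a conformal change of metric, and they hold also when $n\leq2$. The tensor $R$ is Codazzi with respect to $\nabla$. The curvature operator of $g$ is diagonal in any orthonormal eigenbasis of $R$, with sectional curvatures
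\begin{equation}\label{sec}
K_{ij}=1+r_i+r_j .
\end{equation}
For every function $\zeta$,
\begin{equation}\label{change}
P[u+\zeta]=P[u]+\nabla^2\zeta+d\zeta\otimes d\zeta-\tfrac12|\nabla\zeta|_g^2\,g .
\end{equation}
In particular, a variation $\dot u=\psi$ gives
\begin{equation}\label{dotR}
\dot R=\nabla^2\psi+\psi(2R+I),\qquad (dv)^{\cdot}=-n\psi\,dv .
\end{equation}

Assume $m\geq1$ and let $\rho[u]=e^{cu}E_m(U[u])$, so that $\rho\,d\sigma=E_m(R)\,dv$. By \eqref{dotR}, the linearization $\cL$ of $\rho$ at $u$ satisfies
\begin{equation}\label{L}
\cL\psi\,d\sigma=\big[E_m'(R)\cdot(\nabla^2\psi+\psi I)+cE_m(R)\psi\big]dv .
\end{equation}
As $R$ is Codazzi, $E_m'(R)$ is divergence free, and $\cL$ is symmetric in $L^2(\sigma)$. Therefore
\[
\cW(u)=\int_0^1\!\!\int_{\Sn}u\,\rho[su]\,d\sigma\,ds
\]
has first variation $\int\psi\rho\,d\sigma$. By \eqref{var}, $\cW(u_K)$ and $\tW_k(K)$ have the same first variation on the connected class $\cK$. They agree on centered balls, so they are equal.

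A change of origin replaces $u$ by the function $\tilde u$ with $e^{-2\tilde u}\sigma=\tau^*g$, where $\tau$ is a M\"obius transformation. Explicitly,
\begin{equation}\label{origin}
\tilde u=u\circ\tau+\ell,\qquad \ell(x)=\log\big(\cosh d-\sinh d\,\langle x,e\rangle\big),
\end{equation}
where $d$ is the distance between the two origins and $e\in\Sn$. The tensor $U$ and the measure $\rho\,d\sigma$ are pulled back by $\tau$. Hence $\cW(\tilde u)-\cW(u)$ is constant in $u$. It vanishes on $\cK$, so $\cW$ is invariant.

Let $\Phi_q(u)=(e^{qu}-1)/q$, with $\Phi_0(u)=u$. We call a family $u_t$ a \emph{$q$-segment} if $\Phi_q(u_t)$ is affine in $t$. With $\psi=\dot u$ we then have $\ddot u=-q\psi^2$, so
\begin{equation}\label{ddW}
\dot\cW=\int_{\Sn}\psi\rho\,d\sigma,\qquad
\ddot\cW=\int_{\Sn}\psi(\cL\psi-q\rho\psi)\,d\sigma .
\end{equation}

\begin{lemma}\label{segment}
Along a $q$-segment, the matrix $M=e^{qu}U[u]$ satisfies
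\begin{equation}\label{ddM}
\ddot M=-e^{qu}\big(N+(2-q)e^{-2u}\psi^2I\big),
\end{equation}
where $N=|D\psi|^2I-2(1-q)D\psi\otimes D\psi$. Moreover:
\begin{itemize}
\item[(i)] If $q\geq1-\frac{n}{2j}$, then $N\in\overline\Gamma_j$. If in addition $q\leq2$ and $U[u_0],U[u_1]\in\Gamma_j$, then $U[u_t]\in\Gamma_j$ for $0\leq t\leq1$.
\item[(ii)] If $q\geq\frac{1-k}2$ and $M>0$, then $E_m'(M)\cdot N\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
M=D^2\Phi_q(u)+\tfrac12e^{qu}I+e^{qu}\big((1-q)Du\otimes Du-\tfrac12|Du|^2I\big)-\tfrac12e^{(q-2)u}I .
\]
The first two terms are affine in $t$. Using $\ddot u=-q\psi^2$, we find
\begin{align*}
\partial_t^2\big(e^{qu}Du\otimes Du\big)&=2e^{qu}D\psi\otimes D\psi,\\
\partial_t^2e^{(q-2)u}&=2(2-q)e^{(q-2)u}\psi^2 .
\end{align*}
This proves \eqref{ddM}.

The eigenvalues of $N$ are $|D\psi|^2(2q-1,1,\dots,1)$, and
\[
E_i(2q-1,1,\dots,1)=1-\tfrac{2i}{n}(1-q).
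\]
This gives the first assertion of (i). If also $q\leq2$, then $-\ddot M\in\overline\Gamma_j$. The difference $M_t-(1-t)M_0-tM_1$ is an integral of $-\ddot M$ against a nonnegative kernel, so $M_t\in\Gamma_j$.

For (ii), let $\lambda_i>0$ be the eigenvalues of $M$ and $\sigma_j=\binom njE_j$. The eigenvalues of $E_m'(M)$ are proportional to $\sigma_{m-1}(\lambda|i)$, where $\lambda|i$ means that $\lambda_i$ is omitted. Now
\[
\sum_j\sigma_{m-1}(\lambda|j)=(k+1)\sigma_{m-1}(\lambda)\geq(k+1)\sigma_{m-1}(\lambda|i)
\]
for each $i$. Since $2(1-q)\leq k+1$, the claim follows.
\end{proof}

The next lemma is the key step of the paper.

\begin{lemma}\label{key}
Let $m\geq1$, and let $\gamma\leq\frac1{m+1}$ be a real number with $q:=c\gamma\leq1$. Assume one of the following:
\begin{itemize}
\item[(a)] $u=u_K$ for some $K\in\cK$, and $q\geq\frac{1-k}2$;
\item[(b)] $U[u]\in\Gamma_m$ on $\Sn$, $u>b_X$ for some $X\in\Hn$, and $q\geq\frac c{2m}$.
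\end{itemize}
Then $\cW(u)>0$, and for every smooth $\psi\not\equiv0$,
\begin{equation}\label{local}
\int_{\Sn}\psi(\cL\psi-q\rho\psi)\,d\sigma<\frac{1-\gamma}{\cW(u)}\Big(\int_{\Sn}\psi\rho\,d\sigma\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: small balls.} Let $u\equiv r>0$. Then $R=\frac12(e^{2r}-1)I$, the density $\rho$ is constant, and
\[
\cL\psi=\rho\Big[\frac{2m}{n(e^{2r}-1)}\big(e^{2r}\Delta_\sigma\psi+n\psi\big)+c\psi\Big].
\]
Constants and functions of mean zero are orthogonal for both sides of \eqref{local}, so we treat them separately. On functions of mean zero $\Delta_\sigma\leq-n$, and hence $\cL\leq(c-2m)\rho=-n\rho$. Since $q>-n$ in both cases, \eqref{local} holds for them. For constants, \eqref{local} reads
\begin{equation}\label{ball}
m\coth r-k-q<(1-\gamma)\frac{I_k'(r)}{I_k(r)} .
\end{equation}
As $r\to0$,
\[
\frac{I_k'(r)}{I_k(r)}=\frac{m+1}{r}-\frac{(m+1)k}{m+2}+O(r).
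\]
The right side of \eqref{ball} minus the left side therefore tends to $+\infty$ if $\gamma<\frac1{m+1}$, and to $\frac{m(n+2)}{(m+1)(m+2)}>0$ if $\gamma=\frac1{m+1}$. So \eqref{local} holds for $u\equiv r$ when $r$ is small.

\emph{Step 2: an increasing deformation.} In case (a), let $X$ be an interior point of $K$. In both cases we take $X$ as the origin, so that $u>0$. Choose $0<r<\min u$ as in Step 1, and define
\[
e^{u_s}=(1-s)e^r+se^u,\qquad0\leq s\leq1 .
\]
By Lemma \ref{segment}(i) with $q=1$, we have $U[u_s]>0$ in case (a), and $U[u_s]\in\Gamma_m$ in case (b). Since $\partial_su_s>0$ and $\rho[u_s]>0$, we get $\cW(u_s)\geq I_k(r)>0$.

We use $\Phi=\Phi_q(u)$ as the independent variable. Put $\Psi_s=\Phi_q(u_s)$ and $\mathcal F(\Phi)=\cW^\gamma/\gamma$, with $\mathcal F=\log\cW$ if $\gamma=0$. The $L^2(\sigma)$ gradient of $\mathcal F$ is
\[
\Theta(\Phi)=\cW^{\gamma-1}e^{-qu}\rho=\cW^{\gamma-1}e^{\beta cu}E_m(M),\qquad\beta=1-(m+1)\gamma\geq0 .
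\]
Let $Q_s(\chi)=\partial_t^2\mathcal F(\Psi_s+t\chi)|_{t=0}$. By \eqref{ddW}, $Q_s(\chi)$ is $\cW^{\gamma-1}$ times the left side of \eqref{local} minus its right side, evaluated at $u_s$ and $\psi=e^{-qu_s}\chi$. Thus $Q_s$ is the quadratic form of a symmetric elliptic operator, bounded above, plus a smooth operator of rank one. Its largest eigenvalue
\[
\Lambda(s)=\sup\{Q_s(\chi):\|\chi\|_{L^2(\sigma)}=1\}
\]
is continuous in $s$ and has a smooth eigenfunction. Step 1 gives $\Lambda(0)<0$, and we must show $\Lambda(1)<0$.

Suppose not. Let $s_0\in(0,1]$ be the first zero of $\Lambda$, and let $\chi\not\equiv0$ be a corresponding eigenfunction. Then $Q_s(\chi)<0=Q_{s_0}(\chi)$ for $s<s_0$. Interchanging the derivatives in $s$ and $t$, we obtain
\begin{equation}\label{cross}
0\leq\partial_sQ_s(\chi)\big|_{s=s_0}=\int_{\Sn}\partial_s\Psi_s\big|_{s=s_0}\,\ddot\Theta\,d\sigma .
\end{equation}
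Here and in Step 3, dots denote derivatives at $t=0$ along the $q$-segment $\Psi_{s_0}+t\chi$.

\emph{Step 3: the sign of $\ddot\Theta$.} Put $w=\dot\cW/\cW$ and $z=c\psi$, where $\psi=e^{-qu_{s_0}}\chi$. The eigenvalue equation says that $\dot\Theta=0$ at every point of $\Sn$, that is,
\[
\partial_t\log E_m(M)=(1-\gamma)w-\beta z .
\]
The identity $Q_{s_0}(\chi)=0$ gives $\partial_t^2\log\cW=-\gamma w^2$. Also $\beta c\,\ddot u=-\beta\gamma z^2$, because $q=c\gamma$. The concavity of $E_m^{1/m}$ yields
\[
\partial_t^2\log E_m(M)\leq-\frac1m\big(\partial_t\log E_m(M)\big)^2+\frac{E_m'(M)\cdot\ddot M}{E_m(M)} .
\]
Since $\ddot\Theta/\Theta=\partial_t^2\log\Theta$, these relations give
\begin{align*}
\frac{\ddot\Theta}{\Theta}
&\leq\gamma(1-\gamma)w^2-\beta\gamma z^2-\frac1m\big((1-\gamma)w-\beta z\big)^2+\frac{E_m'(M)\cdot\ddot M}{E_m(M)}\\
&=-\frac{\beta(1-\gamma)}{m}(w-z)^2+\frac{E_m'(M)\cdot\ddot M}{E_m(M)} .
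\end{align*}
We have $E_m'(M)\cdot N\geq0$: in case (a) by Lemma \ref{segment}(ii), and in case (b) by Lemma \ref{segment}(i), as $\frac c{2m}=1-\frac n{2m}$. Since $q<2$, \eqref{ddM} shows that $\ddot\Theta\leq0$ everywhere and $\ddot\Theta<0$ where $\psi\neq0$. But $\partial_s\Psi_s>0$, so this contradicts \eqref{cross}.
\end{proof}

For the classical quermassintegrals we use a Bochner formula for mixed discriminants, in the spirit of \cite{SvH}. As in the $L^2$ method (compare \cite{KM}), it is applied to the solution of an auxiliary equation. Let $\sD$ be the mixed discriminant, normalized by $\sD(Y,\dots,Y)=\det Y$, and put $\widehat R=R+I$.

\begin{lemma}\label{Bochner}
Let $n\geq2$ and $K\in\cK$. Let each of $C,C',C_3,\dots,C_n$ be either $R$ or $\widehat R$, and write $\sB(Y,Z)=\sD(Y,Z,C_3,\dots,C_n)$. Then for every smooth $\psi$,
\[
\int_{\Sn}\psi\,\sB(\nabla^2\psi+\psi C,C)\,dv\leq
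\frac{\big(\int_{\Sn}\psi\,\sB(C,C')\,dv\big)^2}{\int_{\Sn}\sB(C',C')\,dv}.
\]
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $R$,
\[
\sB(Y,Z)=\sum_{i\neq j}e_{ij}(Y_{ii}Z_{jj}-Y_{ij}Z_{ij}),\qquad e_{ij}=e_{ji}>0 .
\]
The tensors $R$ and $\widehat R$ are positive and Codazzi. Hence $\eta\mapsto\sB(\nabla^2\eta,C)$ is an elliptic operator in divergence form, and the same holds for $C'$. The symmetric form
\[
\mathcal E(\eta,\psi)=-\int\psi\,\sB(\nabla^2\eta,C)\,dv=\int\sum_{i\neq j}e_{ij}C_{jj}\,\eta_i\psi_i\,dv
\]
is nonnegative. When we integrate $\sB(\nabla^2\eta,\nabla^2\eta)$ by parts, the derivatives of $C_3,\dots,C_n$ cancel by the Codazzi property. The Ricci identity then gives
\begin{equation}\label{Bo}
\begin{split}
\int\sB(\nabla^2\eta,\nabla^2\eta)\,dv&=\int\sum_{i\neq j}e_{ij}\,\eta_i(\eta_{ji,j}-\eta_{jj,i})\,dv\\
&=\int\sum_{i\neq j}e_{ij}K_{ij}\,\eta_i^2\,dv\geq\mathcal E(\eta,\eta),
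\end{split}
\end{equation}
since $K_{ij}\geq1+r_j\geq C_{jj}$ by \eqref{sec}.

Put $a=\int\psi\,\sB(C,C')\,dv\big/\int\sB(C',C')\,dv$. By the Fredholm alternative there is a smooth $\eta$ such that $Y=\nabla^2\eta+\psi C-aC'$ satisfies $\sB(Y,C')=0$. Alexandrov's inequality $\sB(Y,C')^2\geq\sB(Y,Y)\sB(C',C')$ for mixed discriminants (see \cite{Sch,SvH}) gives $\sB(Y,Y)\leq0$. Integrating and using \eqref{Bo}, we get
\[
0\geq\mathcal E(\eta,\eta)-2\mathcal E(\eta,\psi)+\int\psi^2\sB(C,C)\,dv-a^2\int\sB(C',C')\,dv .
\]
The first two terms add up to at least $-\mathcal E(\psi,\psi)$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor}
Let $n\geq2$ and $V_j=\int_{\partial K}E_j(\kappa)\,d\mu$. Along a $p$-segment in $\cK$,
\begin{equation}\label{ddWk}
\ddot W_k+p\int_{\partial K}\psi^2E_k(\kappa)\,d\mu\leq\Big(\frac{n-k}{V_{k-1}}+\frac{k}{V_{k+1}}\Big)\dot W_k^2
\end{equation}
for $1\leq k\leq n-1$. For $k=n$ the same holds with $n\dot W_n^2/V_n$ on the right.
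\end{corollary}

\begin{proof}
Since $\kappa_i=(r_i+1)/r_i$ and $d\mu=\det R\,dv$, we have
\[
E_k(\kappa)\,d\mu=\sD(R[m],\widehat R[k])\,dv,
\]
where the brackets indicate multiplicities. By \eqref{dotR}, $\dot R-\psi R=\nabla^2\psi+\psi\widehat R$ and $\dot R-\psi\widehat R=\nabla^2\psi+\psi R$. So by \eqref{var} the left side of \eqref{ddWk} equals
\begin{multline*}
m\int\psi\,\sD(\nabla^2\psi+\psi\widehat R,R[m-1],\widehat R[k])\,dv\\
+k\int\psi\,\sD(\nabla^2\psi+\psi R,R[m],\widehat R[k-1])\,dv .
\end{multline*}
For $1\leq k\leq n-1$, apply Lemma \ref{Bochner} with $(C_3,\dots,C_n)=(R[m-1],\widehat R[k-1])$. Take $(C,C')=(\widehat R,R)$ in the first integral and $(C,C')=(R,\widehat R)$ in the second. For $k=n$ only the second integral occurs. It increases when $\psi R$ is replaced by $\psi\widehat R$, and we apply the lemma with all tensors equal to $\widehat R$.
\end{proof}

\section{The proofs of the inequalities}

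Throughout this section $K\neq L$, so $\psi\not\equiv0$ at every point of a segment from $u_K$ to $u_L$.

\begin{proof}[Proof of Theorem \ref{Main}]
The support functions of $K_t=(1-t)\cdot K+_pt\cdot L$ form a $p$-segment in $\cK$. If $k=n$, then $\gamma=1$, and $\tW_n=\frac1n\int(1-\varphi^{-n})\,d\sigma$ is strictly concave in $\varphi^p$.

Let $m\geq1$ and $q=c\gamma$. If $c>(m+1)p$, then $\gamma=p/c$ and $q=p\geq\frac12\geq\frac{1-k}2$. Otherwise $\gamma=\frac1{m+1}$, $q=\frac c{m+1}\leq p$, and
\[
q-\frac{1-k}{2}=\frac{(m-1)(k+1)}{2(m+1)}\geq0 .
\]
In both cases $q\leq p$ and $q<1$, and Lemma \ref{key}(a) applies to $K_t$. With \eqref{ddW} it gives
\[
\ddot\cW=\int\psi(\cL\psi-p\rho\psi)\,d\sigma\leq\int\psi(\cL\psi-q\rho\psi)\,d\sigma<(1-\gamma)\frac{\dot\cW^2}{\cW}.
\]
Hence $\tW_k(K_t)^\gamma$ is strictly concave in $t$. This proves \eqref{BM} and its equality case.

Suppose that \eqref{BM} holds with an exponent $\gamma'>0$. Applying it to concentric balls, we see that $y\mapsto I_k(p^{-1}\log y)^{\gamma'}$ is concave on $(1,\infty)$. As $y\to1$ this function is comparable to $(y-1)^{(m+1)\gamma'}$, so $\gamma'\leq\frac1{m+1}$. If $c>0$, it is comparable to $y^{c\gamma'/p}$ as $y\to\infty$, so $\gamma'\leq p/c$. Thus $\gamma'\leq\gamma$.
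\end{proof}

\begin{proof}[Proof of Theorem \ref{Classical}]
By Corollary \ref{cor}, the function $W_k(K_t)$ has negative second derivative at each of its critical points. So it does not attain its minimum over $[0,1]$ at an interior point, which is the first assertion.

Now let $k=1$ and $\theta=\min\{p,1\}$. We have $nW_1=V_0<V_1<V_2$, because $\kappa_i>1$. The Cauchy-Schwarz inequality gives $\int\psi^2E_1\,d\mu\geq\dot W_1^2/V_1$. Where $\dot W_1\neq0$, \eqref{ddWk} therefore implies
\[
\ddot W_1\leq\Big(\frac{n-1}{V_0}+\frac1{V_2}-\frac\theta{V_1}\Big)\dot W_1^2<\frac{n-\theta}{V_0}\dot W_1^2=\Big(1-\frac\theta n\Big)\frac{\dot W_1^2}{W_1}.
\]
Where $\dot W_1=0$, we already know $\ddot W_1<0$. So $W_1(K_t)^{\theta/n}$ is strictly concave. Small and large concentric balls show, as before, that the exponent is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mink}]
The left side of \eqref{MI} equals $\int\Phi_p(u_L-u_K)\rho[u_K]\,d\sigma$, which is nondecreasing in $p$. So it suffices to prove strict inequality for $p=p_*$.

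Let $u_t$ be the $p_*$-segment from $u_K$ to $u_L$. It need not consist of support functions, but $U[u_t]\in\Gamma_m$ by Lemma \ref{segment}(i). Let $X_t$, $0\leq t\leq1$, be a geodesic from an interior point of $K$ to an interior point of $L$. Since $p_*\geq0$ and Busemann functions are convex,
\[
u_t\geq(1-t)u_K+tu_L>(1-t)b_{X_0}+tb_{X_1}\geq b_{X_t}.
\]
Thus Lemma \ref{key}(b) applies to $u_t$ with $\gamma=\frac1{2m}$ and $q=\frac c{2m}\leq p_*$. By \eqref{ddW}, $\log\cW(u_t)$ is strictly concave. Its derivative at $t=0$ therefore exceeds $\log\tW_k(L)-\log\tW_k(K)$, which is \eqref{MI} with strict inequality.

Finally, suppose that the two measures are proportional and $\tW_k(K)=\tW_k(L)$. Then \eqref{MI} shows that its left side is positive. The same inequality with $K$ and $L$ interchanged shows that it is negative. So this cannot happen for $K\neq L$.
\end{proof}

\section{The a priori estimates}

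In this section $k$ and $p$ are as in Theorem \ref{Exist}. Constants $C$ depend only on $n$, $k$, $p$ and $\|\log f\|_{C^2}$. Write $f=e^{-(n+p)y}$ and $F=E_m^{1/m}$. For $u=\log\varphi$, the equation \eqref{CM} takes the two equivalent forms
\begin{equation}\label{eq}
\rho[u]=e^{pu}f,\qquad F(R)=e^{\theta(u-y)},
\end{equation}
where now $\theta=\frac{n+p}{m}\in[1,2)$.

The $C^0$ estimate for even solutions in \cite{LX,Chen} rests on the inequality $\cosh(\max u)\leq e^{\min u}$. Without symmetry, this inequality holds when the origin is the circumcenter. We then locate the circumcenter by a Kazdan-Warner type identity.

\begin{lemma}\label{C0}
If $u=u_K$ solves \eqref{eq} and $K\in\cK$, then $|u|+|Du|\leq C$.
\end{lemma}

\begin{proof}
Take as the new origin the center of the smallest ball containing $K$. Let $\varrho$ be its radius, and let $\tilde u$, $d$, $e$ be as in \eqref{origin}. By minimality, for each $x\in\Sn$ there is a point $(\sinh\varrho\,\xi,\cosh\varrho)\in K$ with $\xi\in\Sn$ and $\langle\xi,x\rangle\leq0$. Hence
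\[
\cosh\varrho\leq e^{\tilde u}\leq e^\varrho .
\]
The last coordinate in \eqref{X} is at least $\frac12e^{\tilde u}(1+|D\tilde u|^2)$ and at most $\cosh\varrho$. Therefore
\begin{equation}\label{osc}
\operatorname{osc}\tilde u\leq\log2,\qquad|D\tilde u|\leq1 .
\end{equation}

The M\"obius flow generated by $D\langle x,e\rangle$ varies $\tilde u$ with velocity $\psi=\langle x,e\rangle+\langle D\tilde u,e\rangle$. Since $\cW$ is invariant, $\int\psi\rho[\tilde u]\,d\sigma=0$. By \eqref{osc}, $\psi\geq\frac15$ on the cap $\mathcal C=\{\langle x,e\rangle\geq\frac45\}$, and $\psi\geq-2$ everywhere. So
\[
\int_{\mathcal C}\rho[\tilde u]\,d\sigma\leq10\int_{\Sn\setminus\mathcal C}\rho[\tilde u]\,d\sigma .
\]
By \eqref{origin} and \eqref{eq}, $\rho[\tilde u]=e^{p\tilde u}(f\circ\tau)e^{-(n+p)\ell}$. The maximum of $e^{p\tilde u}(f\circ\tau)$ is at most $C$ times its minimum. It follows that
\[
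\int_{\mathcal C}\big(1-\tanh d\,\langle x,e\rangle\big)^{-(n+p)}d\sigma\leq C .
\]
Since $2(n+p)\geq n$, this integral tends to infinity with $d$. So $d\leq C$, and \eqref{origin} and \eqref{osc} give $\operatorname{osc}u+|Du|\leq C$.

At a maximum point of $u$ we have $0<U[u]\leq\frac12(1-e^{-2u})I$, so $\max u>0$. If $\min u>0$, then at a minimum point
\[
e^{(c-p)u}\Big(\frac{1-e^{-2u}}2\Big)^m\leq\max f .
\]
As $p<c$, this gives $\min u\leq C$. The lemma follows.
\end{proof}

The next two lemmas are versions of the $C^2$ estimates and full rank theorems in \cite{HLX,LW}. We include proofs because our solutions are not even and need not satisfy $\varphi>1$. All derivatives are taken with respect to $g$. In an orthonormal eigenbasis of $R$, the Codazzi property, the Ricci identity and \eqref{sec} give
\begin{equation}\label{comm}
R_{jj,ii}-R_{ii,jj}=(1+r_i+r_j)(r_j-r_i).
\end{equation}

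\begin{lemma}\label{C2}
Under the assumptions of Lemma \ref{C0}, we have $|D^2u|\leq C$.
\end{lemma}

\begin{proof}
As $R>0$, it is enough to bound $H=\operatorname{tr}R$. At a maximum point of $H$, \eqref{comm} and the concavity of $F$ give
\[
0\geq\sum_iF^{ii}H_{ii}\geq\Delta_g\big(F(R)\big)+\sum_{i,j}F^{ii}\big(r_j-r_i+r_j^2-r_i^2\big).
\]
By \eqref{eq} and Lemma \ref{C0}, $F\leq C$ and $\Delta_g(F(R))\geq-C(1+H)$. Moreover $\sum F^{ii}\geq1$, $\sum F^{ii}r_i=F$ and $\sum F^{ii}r_i^2\leq FH$. Hence $0\geq H^2/n-C(1+H)$, and $H\leq C$.
\end{proof}

\begin{lemma}\label{rank}
Assume \eqref{cond}. If $u$ is a smooth solution of \eqref{eq} with $R\geq0$, then $R>0$.
\end{lemma}

\begin{proof}
Suppose that $r_1=0$ at some point, where we diagonalize $R$. Let $G=\{i:r_i>0\}$. This set has at least $m$ elements, since $F>0$. As $R\geq0$ nearby, $\nabla R_{1j}=0$ for $j\notin G$. So the symmetric matrix $Y_{ij}=R_{ij,1}=R_{1j,i}$ vanishes outside $G\times G$.

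Along the geodesic in the direction $e_i$, use a parallel frame and expand $R(\xi,\xi)\geq0$ to second order, where $\xi=e_1-t\sum_{j\in G}(Y_{ij}/r_j)e_j$. This gives
\[
R_{11,ii}\geq2\sum_{j\in G}\frac{Y_{ij}^2}{r_j}.
\]
The inverse concavity of $F$ on positive $G\times G$ matrices (see \cite{Urb}) is the inequality
\[
F''(Y,Y)+2\sum_{i,j\in G}F^{ii}\frac{Y_{ij}^2}{r_j}\geq\frac{2(F'\cdot Y)^2}{F}.
\]
Combining these with \eqref{comm}, we obtain for the function $F=F(R)$
\[
F_{11}\geq\frac{2F_1^2}{F}+\sum_iF^{ii}(r_i+r_i^2)>\frac{2F_1^2}{F}+F .
\]
Thus $w=1/F$ satisfies $w_{11}+w<0$ at our point.

On the other hand, $w=e^{\theta\zeta}$ with $\zeta=y-u$. Condition \eqref{cond} says that $P[y]\geq0$. Since $P[u]_{11}=\frac12$, \eqref{change} yields $\zeta_{11}\geq-\frac12-\frac12\zeta_1^2$. Therefore
\[
\frac{w_{11}+w}{w}\geq1-\frac\theta2+\theta\Big(\theta-\frac12\Big)\zeta_1^2>0,
\]
a contradiction.
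\end{proof}

\section{The proof of the existence and uniqueness theorem}

We first show that every solution is nondegenerate.

\begin{lemma}\label{inv}
Let $k$ and $p$ be as in Theorem \ref{Exist}, and let $0<\alpha<1$. For every $K\in\cK$, the operator $\cL-p\rho:C^{2,\alpha}(\Sn)\to C^{\alpha}(\Sn)$ at $u_K$ is invertible.
\end{lemma}

\begin{proof}
The operator is elliptic and symmetric, so we only need to show that its kernel is trivial. Let $Q(\psi)=\int\psi(\cL\psi-p\rho\psi)\,d\sigma$. Since $p<c$, \eqref{L} gives $Q(1)>0$. Apply Lemma \ref{key}(a) with $q=\min\{p,0\}$ and $\gamma=q/c\leq0$; this is allowed because $k\geq1$. It shows that $Q(\psi)<0$ whenever $\psi\not\equiv0$ and $\int\psi\rho\,d\sigma=0$.

Suppose that $\psi\not\equiv0$ lies in the kernel. Then $\psi$ is smooth and not constant. Choose the constant $a$ with $\int(\psi-a)\rho\,d\sigma=0$. We get $0>Q(\psi-a)=a^2Q(1)\geq0$, which is impossible.
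\end{proof}

\begin{proof}[Proof of Theorem \ref{Exist}]
For $0\leq t\leq1$ put $h_t=1-t+th$ and $f_t=h_t^{-(n+p)}$. Since $|Dh|^2/h$ is jointly convex in $(h,Dh)$, each $h_t$ satisfies \eqref{cond}. Consider
\[
\Sigma=\big\{(t,u)\in[0,1]\times C^{2,\alpha}(\Sn):\ U[u]>0,\ e^{-pu}\rho[u]=f_t\big\}.
\]
Its members are smooth by elliptic regularity.

By Lemmas \ref{C0} and \ref{C2}, $\Sigma$ is bounded in $C^2$, and the matrices $U[u]$ stay in a compact subset of $\Gamma_m$. So the second equation in \eqref{eq} is concave and uniformly elliptic on $\Sigma$. The Evans-Krylov and Schauder estimates \cite{GT} bound all derivatives of $u$ uniformly. Any limit of solutions is thus a smooth solution with $U[u]\geq0$, and Lemma \ref{rank} gives $U[u]>0$. Hence $\Sigma$ is compact.

By Lemma \ref{inv} and the implicit function theorem, the projection $\Sigma\to[0,1]$ is a local homeomorphism. Together with compactness, this shows that the number of solutions is finite and independent of $t$.

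At $t=0$ we have $f_0=1$. The connected group $SO(n+1)$ acts continuously on the finite set of solutions, so it fixes each of them. The solutions are therefore the constants $u\equiv r>0$ with
\[
e^{(c-p)r}\Big(\frac{1-e^{-2r}}2\Big)^m=1 .
\]
Since $p<c$, the left side increases strictly from $0$ to $\infty$, and there is exactly one such $r$. Consequently there is exactly one solution at $t=1$.
\end{proof}

\end{document}
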